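\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Concave sub-solutions and a singular \\ elliptic boundary value problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre proved that a class of singular quasilinear Dirichlet problems is uniquely solvable in every bounded convex domain, and that the logarithm of the solution is $1$-Lipschitz for the Hilbert metric. We give a simpler proof, which needs no approximate problem and only the {\em linear} elliptic theory. The solution is obtained directly, as a supremum of concave sub-solutions. We also make explicit an assumption that is tacit in the original statement and cannot be removed.
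\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open, bounded, convex and non-empty. This note deals with the boundary value problem (BVP)
\begin{eqnarray}
\label{eq:PDE}
{\rm div}(a(|\nabla w|)\nabla w)+\frac{F(|\nabla w|)}w & = 0 & \hbox{ in }\Omega, \\
\label{eq:pos}
w & > 0 & \hbox{ in }\Omega, \\
\label{eq:BC}
w & = 0 & \hbox{ on }\partial\Omega.
\end{eqnarray}
The functions $a$ and $F$ are smooth and even. With $b(r):=ra(r)$, they satisfy
\begin{equation}\label{eq:hyp}
a>0,\qquad b'>0,\qquad F\ge0,\qquad F(0)>0.
\end{equation}
The ellipticity need not be uniform, and $\partial\Omega$ need not be smooth.

\paragraph{Notations.} Let $A(p)$ be the Jacobian matrix of $p\mapsto a(|p|)p$. It is symmetric and depends smoothly on $p\in\R^n$. It is positive definite, since it acts as $b'(|p|)$ along $p$ and as $a(|p|)$ on $p^\perp$. Writing $A:X={\rm Tr}(AX)$, we set
$$Q[u]=u\,A(\nabla u):D^2u+F(|\nabla u|).$$
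For positive functions, (\ref{eq:PDE}) means $Q[w]=0$. Finally, let $R$ be the first positive zero of $F$, with $R=+\infty$ if there is none, and define
$$G(r)=\int_0^r\frac{sb'(s)}{F(s)}\,ds,\qquad 0\le r<R.$$

\subsection{The assumption on $G$}

We suppose that the inverse $H=G^{-1}$ is defined on all of $[0,+\infty)$, that is
\begin{equation}\label{eq:G}
G\hbox{ is unbounded.}
\end{equation}
This is automatic if $R<\infty$, because then $F(s)=O(R-s)$.

Serre \cite{Ser} assumes (\ref{eq:G}) tacitly: his upper barrier solves $W'=H(-\log W)$ with $W(0)=0$. The condition displayed in his statement is instead the convergence of $\int^{+\infty}e^{-G}b'F^{-1}ds$. That is no restriction, since the integrand equals $e^{-G}G'/s$. We show in Section \ref{s:sharp} that the existence statement becomes false without (\ref{eq:G}), while the other conclusions survive. Thus nothing is lost by writing (\ref{eq:G}) down.

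\subsection{Motivations and earlier work}

The model case is $a(r)=(1+r^2)^{-1/2}$ and $F=na$, for which $G(r)=\frac1{2n}\log(1+r^2)$. It describes minimal graphs in the hyperbolic space \cite{Lin} and, if $n=2$, self-similar flows of a Chaplygin gas \cite{Ser_Chap,Ser_log}. For this equation, Han, Shen \& Wang \cite[Theorem 3.1]{HSW} obtained a concave solution in every bounded convex domain. They approximate $\Omega$ by smooth domains, in which they rely on the existence theorem of \cite{Lin} and on Kennington's concavity principle \cite{Ken}.

For general $a$ and $F$, the only proof known to us is that of \cite{Ser}. There, the boundary value is raised to $\epsilon>0$ and the coefficients are truncated. A boundary gradient estimate, a maximum principle for the gradient and the Leray--Schauder theorem produce an approximate solution. A scaling argument bounds its gradient in the interior, independently of $\epsilon$. The quasilinear regularity theory, which rests on the De Giorgi--Nash estimate, then allows $\epsilon$ to tend to zero.

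\subsection{Content of this paper}

We prove Serre's theorem, with concavity as an additional conclusion.
\begin{thm}\label{th:main}
Assume (\ref{eq:hyp},\ref{eq:G}). In every bounded convex domain $\Omega\subset\R^n$, the BVP (\ref{eq:PDE},\ref{eq:pos},\ref{eq:BC}) has exactly one solution
$$w\in\cC(\overline\Omega)\cap\cC^\infty(\Omega).$$
This solution is concave, and $\log w$ is $1$-Lipschitz for the Hilbert metric $d_H$.
\end{thm}

The proof uses none of the steps listed above. We define $w$ as the supremum of a class of sub-solutions, and observe that the class is stable under concave envelopes. For a concave sub-solution, the gradient and the Hessian are bounded by inspection. Hence $w$ is locally $\cC^{1,1}$ before we even know that it solves the equation, and linear regularity does the rest.

Apart from elementary convexity and Rademacher's theorem, we use two facts about a linear operator $L=M(x):D^2+\beta(x)\cdot\nabla$, with bounded coefficients and $M$ uniformly positive definite, in a bounded open set $U$.
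\begin{itemize}
\item {\em Weak maximum principle} \cite[Theorem 3.1]{GT}. If $z\in\cC^2(U)\cap\cC(\overline U)$ and $Lz\ge0$, then $z\le\max_{\partial U}z$.
\item {\em Interior regularity} \cite[Theorem 9.19]{GT}. Let $z\in W^{2,2}_{loc}(U)$ satisfy $Lz=f$ almost everywhere. If $M,\beta,f\in\cC^{k-1,\alpha}_{loc}$, with $k\ge1$ and $0<\alpha<1$, then $z\in\cC^{k+1,\alpha}_{loc}$.
\end{itemize}

\subsection*{Credits}

The barriers and the uniqueness argument are essentially those of \cite{Ser}. Sub-solutions are understood in the manner of Calabi \cite{Cal}. Lemma \ref{l:ae} is Ishii's form of Perron's method \cite{Ish}, which Birindelli \& Galise \cite{BG} used to construct viscosity solutions of singular problems in uniformly convex domains. Lemma \ref{l:env} adapts the envelope argument of Alvarez, Lasry \& Lions \cite{ALL}; the structure behind it is the harmonic concavity of \cite{Ken}. That convexity and an elliptic inequality give a $\cC^{1,1}$ bound is also known, see Imbert \cite{Imb}. Our contribution is to combine these ideas so that concavity yields the existence of a smooth solution, instead of being established afterwards.

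\section{Concave functions and the Hilbert metric}

Let $x\ne y$ be points of $\Omega$. The line through them meets $\partial\Omega$ at two points $x',y'$, named so that the order is $x',x,y,y'$. By definition,
$$d_H(x,y)=\log\frac{|y-x'|}{|x-x'|}+\log\frac{|x-y'|}{|y-y'|}\,,$$
where both terms are positive. The last assertion of Theorem \ref{th:main} comes from a classical remark.
\begin{lemma}\label{l:hil}
If $w:\overline\Omega\to[0,+\infty)$ is concave, and positive in $\Omega$, then
$$|\log w(y)-\log w(x)|\le d_H(x,y),\qquad\forall x,y\in\Omega.$$
\end{lemma}

\bepr
We have $x=(1-t)x'+ty$ with $t=|x-x'|/|y-x'|$. Therefore $w(x)\ge tw(y)$, and $\log w(y)-\log w(x)\le-\log t\le d_H(x,y)$. Now exchange $x$ and $y$.
\enpr

\section{The strategy for uniqueness and existence}

\subsection{Uniqueness}\label{ss:uniq}

Let $w_1,w_2$ be two solutions, and suppose that $z=w_1-w_2$ has a positive maximum $2\epsilon$. The open set $U=\{z>\epsilon\}$ is relatively compact in $\Omega$. Put
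$$N(x,p)=A(p):D^2w_2(x)+\frac{F(|p|)}{w_2(x)}\,,$$
so that $N(x,\nabla w_2)=0$. In $U$, we have
$$A(\nabla w_1):D^2z+N(x,\nabla w_1)-N(x,\nabla w_2)=F(|\nabla w_1|)\left(\frac1{w_2}-\frac1{w_1}\right)\ge0.$$
The difference of the two values of $N$ has the form $\beta(x)\cdot\nabla z$, with $\beta$ bounded in $U$. The weak maximum principle gives $z\le\epsilon$ in $U$, which is absurd. Thus $w_1\le w_2$, and $w_1=w_2$ by symmetry.

\subsection{The class of sub-solutions}

Let $u$ be a function and $x\in\Omega$. A {\em witness} for $u$ at $x$ is a function $\phi$, of class $\cC^2$ near $x$, such that
$$\phi\le u\ \hbox{ near }x,\qquad\phi(x)=u(x),\qquad Q[\phi](x)>0.$$
Let $\cS$ be the set of continuous functions $u:\overline\Omega\to[0,+\infty)$ that vanish on $\partial\Omega$ and have a witness at every point where $u>0$. From now on, $w$ denotes the function
\begin{equation}\label{eq:w}
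w(x):=\sup_{u\in\cS}u(x),\qquad x\in\overline\Omega.
\end{equation}
We shall prove that it is concave and solves the BVP.

The maximum of two elements of $\cS$ belongs to $\cS$: at each point, take a witness for the larger one. Moreover, given $x_0\in\Omega$, the function $(\rho^2-|x-x_0|^2)^+$ belongs to $\cS$ for small $\rho>0$. Indeed, it is its own witness in the ball $B(x_0;\rho)$, where $Q$ tends uniformly to $F(0)>0$ as $\rho\to0$. Hence $w>0$ in $\Omega$, while $w=0$ on $\partial\Omega$.

\begin{lemma}[Comparison]\label{l:comp}
Let $U\subset\Omega$ be open, and let $v\in\cC(\overline U)\cap\cC^2(U)$ satisfy $v>0$ and $Q[v]\le0$ in $U$. If $w\le v$ on $\partial U$, then $w\le v$ in $U$.
\end{lemma}

\bepr
Otherwise there is a $u\in\cS$ such that $u-v$ achieves a positive maximum at some $x\in U$. If $\phi$ is a witness for $u$ at $x$, then $\phi-v$ has a local maximum at $x$. At this point $\nabla\phi=\nabla v=:p$ and $D^2\phi\le D^2v$, whence
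$$-\frac{F(|p|)}{u(x)}<A(p):D^2\phi(x)\le A(p):D^2v(x)\le-\frac{F(|p|)}{v(x)}\,.$$
This is impossible, because $F\ge0$ and $u(x)>v(x)>0$.
\enpr

\section{The barrier function}

Assumption (\ref{eq:G}) enters only through the following statement.
\begin{lemma}\label{l:bar}
The function $w$ is bounded, and tends to $0$ at every point of $\partial\Omega$.
\end{lemma}

\bepr
Define
$$\Psi(z)=\int_0^z\frac{ds}{H(1-\log s)}\,,\qquad0\le z\le1.$$
The integrand is smooth, positive and bounded by $1/H(1)$. The inverse $W=\Psi^{-1}$ is thus continuous on $[0,\Psi(1)]$, with $W(0)=0$. Away from $0$, it is smooth and positive, and satisfies $W'=H(1-\log W)>0$. Differentiating $G(W')+\log W=1$, we find
\begin{equation}\label{eq:ode}
Wb'(W')W''+F(W')=0.
\end{equation}
Fix $\mu$ with $\mu\Psi(1)>{\rm diam}\,\Omega$. Given $y\in\partial\Omega$, convexity provides a unit vector $\nu$ such that $\nu\cdot(x-y)>0$ in $\Omega$. The function
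$$v(x)=\mu W\left(\frac{\nu\cdot(x-y)}\mu\right)$$
is continuous on $\overline\Omega$ and positive in $\Omega$, and $Q[v]=0$ by (\ref{eq:ode}). Lemma \ref{l:comp} gives $0\le w\le v$. Since $v(y)=0$, the result follows.
\enpr

\section{The second-order estimate}

\subsection{Concave envelopes}

Let $u\in\cS$. The convex hull $K\subset\R^{n+1}$ of its graph is compact. The {\em concave envelope}
$$\hat u(x)=\max\{z\,|\,(x,z)\in K\},\qquad x\in\overline\Omega,$$
is therefore concave and upper semi-continuous, and $\hat u\ge u$. Here is the key point of the proof.
\begin{lemma}\label{l:env}
If $u\in\cS$, then $\hat u\in\cS$.
\end{lemma}

\bepr
Given $x\in\overline\Omega$, there are finitely many $x_i\in\overline\Omega$ and $t_i>0$ such that
$$\sum_it_i=1,\qquad\sum_it_ix_i=x,\qquad\sum_it_iu(x_i)=\hat u(x).$$
If one of the $x_i$ lies in $\Omega$, so does $x$. Hence $\hat u=0$ on $\partial\Omega$.

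Suppose that $\hat u(x)>0$. Since $x\in\Omega$, there is an affine function $\ell\ge\hat u$ with $\ell(x)=\hat u(x)$; let $p$ be its gradient. From $\ell\ge u$ and $\sum_it_i(\ell-u)(x_i)=0$, we get $\ell(x_i)=u(x_i)$ for all $i$. Let $I$ be the set of indices for which $u(x_i)>0$. For $i\in I$, choose a witness $\phi_i$ for $u$ at $x_i$. It touches $\ell$ from below at $x_i$, so that $\nabla\phi_i(x_i)=p$.

We now move each $x_i$ in proportion to its height. Set
$$\lambda_i=\frac{u(x_i)}{\hat u(x)}\,,\qquad\hbox{so that}\quad\sum_{i\in I}t_i\lambda_i=1.$$
For small $h\in\R^n$, the points $x_i+\lambda_ih$ stay in $\overline\Omega$, because those on the boundary do not move. Their barycenter is $x+h$, and therefore
$$\hat u(x+h)\ge\sum_it_iu(x_i+\lambda_ih)\ge\sum_{i\in I}t_i\phi_i(x_i+\lambda_ih)=:\phi(x+h).$$
We have $\phi(x)=\hat u(x)$, $\nabla\phi(x)=p$ and $D^2\phi(x)=\sum_{i\in I}t_i\lambda_i^2D^2\phi_i(x_i)$. Since $\lambda_i\phi(x)=\phi_i(x_i)$, this gives
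$$Q[\phi](x)=\sum_{i\in I}t_i\lambda_i\,Q[\phi_i](x_i)>0.$$
Thus $\phi$ is a witness for $\hat u$ at $x$.

Finally, $\hat u$ is lower semi-continuous at the points where it has a witness, and also at its zeros since $\hat u\ge0$. It is therefore continuous.
\enpr

\begin{cor}\label{c:conc}
The function $w$ is concave on $\overline\Omega$.
\end{cor}

\bepr
Given $u_1,u_2\in\cS$, let $u=\max\{u_1,u_2\}$. For $x,y\in\overline\Omega$ and $t\in[0,1]$,
$$tu_1(x)+(1-t)u_2(y)\le\hat u(tx+(1-t)y)\le w(tx+(1-t)y).$$
Take the supremum over $u_1$ and $u_2$.
\enpr

\subsection{The lower bound of the Hessian}

\begin{lemma}\label{l:semi}
For every ball $B$ with $\overline B\subset\Omega$, there is a constant $C$ such that $w+\frac C2|x|^2$ is convex in $B$.
\end{lemma}

\bepr
Fix $u_0\in\cS$ with $m:=\min_{\overline B}u_0>0$, for instance a maximum of finitely many truncated paraboloids. For every $u\in\cS$, the concave envelope of $\max\{u,u_0\}$ belongs to $\cS$. Hence $w$ is the supremum of those $u\in\cS$ that are concave and satisfy $u\ge u_0$. Since a supremum of convex functions is convex, it suffices to prove the statement for such a $u$, with $C$ independent of $u$.

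Let $\phi$ be a witness for $u$ at $x\in B$, and let $\ell\ge u$ be affine with $\ell(x)=u(x)$. Then $\phi$ touches $\ell$ from below, so that
$$\nabla\phi(x)=\nabla\ell=:p,\qquad X:=-D^2\phi(x)\ge0.$$
Because $\ell\ge0$ in $\Omega$, we have
$$|p|\le\frac{\ell(x)}{{\rm dist}(x,\partial\Omega)}\le\frac{\sup w}{{\rm dist}(B,\partial\Omega)}\,.$$
Consequently $A(p)\ge\theta I_n$ and $F(|p|)\le\Lambda$, where $\theta,\Lambda>0$ depend neither on $u$ nor on $x$. The inequality $Q[\phi](x)>0$ now yields
$$\theta\,{\rm Tr}\,X\le A(p):X<\frac{F(|p|)}{u(x)}\le\frac\Lambda m\,.$$
Thus $X<CI_n$ with $C=\Lambda/(\theta m)$.

The continuous function $f=u+\frac C2|x|^2$ is therefore touched from below, at each point of $B$, by a function with positive definite Hessian. Along a segment in $B$, the difference between $f$ and its chord can then have no interior maximum. So $f$ lies below its chords, that is, $f$ is convex.
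\enpr

By Corollary \ref{c:conc} and Lemma \ref{l:semi}, we have $-CI_n\le D^2w\le0$ in $B$, in the sense of distributions. Hence $w\in W^{2,\infty}_{loc}(\Omega)$; in other words, $w$ is of class $\cC^1$ and $\nabla w$ is locally Lipschitz.

\section{Existence proof}

\begin{lemma}\label{l:ae}
One has $Q[w]=0$ almost everywhere in $\Omega$.
\end{lemma}

\bepr
By Rademacher's theorem, it is enough to consider a point $x_0$ where $\nabla w$ is differentiable. There, the second-order Taylor polynomial $T$ satisfies $w-T=o(|x-x_0|^2)$. Suppose that $Q[T](x_0)$ is non-zero, with sign $\sigma=\pm1$. Define
$$\psi(x)=T(x)+\sigma\delta\,(\rho^2-2|x-x_0|^2),\qquad B=B(x_0;\rho).$$
Choosing first $\delta>0$ small, and then $\rho>0$ small, we ensure that $\overline B\subset\Omega$, that $\psi>0$ and $\sigma Q[\psi]>0$ in $\overline B$, and that
$$\sigma(\psi-w)=-\delta\rho^2+o(\rho^2)<0\quad\hbox{on }\partial B.$$
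At the center, $\psi(x_0)=w(x_0)+\sigma\delta\rho^2$.

If $\sigma=-1$, Lemma \ref{l:comp} gives $w\le\psi$ in $B$, which is false at $x_0$.

If $\sigma=+1$, then near each point of $\partial B$, some element of $\cS$ exceeds $\psi$. Taking the maximum of finitely many of them, we find $u\in\cS$ with $u>\psi$ on $\partial B$. Consider the function equal to $\max\{u,\psi\}$ in $B$ and to $u$ elsewhere. It coincides with $u$ near $\partial B$, and $\psi$ is a witness wherever it differs from $u$. It thus belongs to $\cS$. But it exceeds $w$ at $x_0$, contrary to (\ref{eq:w}).
\enpr

Therefore $w$ solves, almost everywhere, the linear equation
$$M(x):D^2w=f(x),\qquad M=A(\nabla w),\quad f=-\frac{F(|\nabla w|)}w\,,$$
which is uniformly elliptic on compact subsets of $\Omega$. Fix $\alpha\in(0,1)$. If $w\in\cC^{k,\alpha}_{loc}$, then $M,f\in\cC^{k-1,\alpha}_{loc}$, and interior regularity gives $w\in\cC^{k+1,\alpha}_{loc}$. Starting from $k=1$, we obtain $w\in\cC^\infty(\Omega)$, and (\ref{eq:PDE}) holds everywhere.

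We already know (\ref{eq:pos}) and (\ref{eq:BC}), and Lemma \ref{l:bar} gives the continuity up to the boundary. Uniqueness was shown in Section \ref{ss:uniq}. Concavity is Corollary \ref{c:conc}, and the Lipschitz estimate follows from Lemma \ref{l:hil}. Theorem \ref{th:main} is proved.

\section{The case where $G$ is bounded}\label{s:sharp}

This section is not needed for Theorem \ref{th:main}. It justifies what we said about (\ref{eq:G}) in the introduction.
\begin{prop}
Assume (\ref{eq:hyp}), and let $G$ be bounded.
\begin{enumerate}
\item If $n=1$, the BVP has no solution.
\item For $a\equiv1$ and $F(r)=(1+r^2)^2$, it has no solution in the unit ball, whatever the dimension.
\item Whenever a solution exists, it is unique and concave, and its logarithm is $1$-Lipschitz for $d_H$.
\end{enumerate}
\end{prop}

\bepr
Since $G$ is bounded, $F$ does not vanish. If $n=1$, a solution $v$ makes $G(|v'|)+\log v$ constant, and so it cannot tend to zero.

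In the second case $G\le\frac12$. Section \ref{ss:uniq} does not involve $G$, so a solution $v$ is unique, hence radial. With $r=|x|$, the function $z=-v'(r)$ satisfies
$$z'+\frac{n-1}r\,z=\frac{F(z)}v\,,\qquad z(0)=0.$$
Thus $r^{n-1}z$ increases and $z>0$ for $r>0$. Since $z\le F(z)$ and $v(1)=0$, we have $z'\ge F(z)/(2v)$ near $r=1$. Then $G(z)+\frac12\log v$ is non-decreasing near $r=1$, although it tends to $-\infty$. This is absurd.

Finally, let $v$ be a solution in some bounded convex domain. Lemma \ref{l:comp} gives $w\le v$, which implies the conclusion of Lemma \ref{l:bar}. The rest of the proof of Theorem \ref{th:main} applies unchanged.
\enpr

\end{document}
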